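# A short proof of the equivalence between Q-systems and compact W\*-algebra objects

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones and Penneys proved that compact connected W\*-algebra objects over a rigid C\*-tensor category are equivalent to normalized irreducible Q-systems. We give a short proof from the definitions. After one change of inner product, the Frobenius relation is the axiom "the involution reverses products", applied to two identity morphisms. We also show that every algebra morphism between these objects automatically preserves the involution.

## 1. Introduction

Let $\mathcal C$ be a rigid C\*-tensor category with simple unit $I$, direct sums and subobjects. The definitions are recalled in §2.

**Theorem A** (Jones–Penneys [JP1]). *The assignment $\mathbf A\mapsto L^2\mathbf A$ induces an equivalence between*

- *the category of compact connected W\*-algebra objects in $\mathsf{Vec}(\mathcal C)$, with unital $\ast$-algebra natural transformations, and*
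- *the category of normalized irreducible Q-systems in $\mathcal C$, with involutive algebra morphisms.*

### Previous work

We know of three routes to this theorem, all described in [JP1].

1. The proof given in [JP1] uses the GNS representation from [JP2] and a traciality result from [JP3]. It builds a projection on $L^2\mathbf A\otimes\overline{L^2\mathbf A}$ from orthonormal bases and studies it using tetrahedral structure constants. It then constructs two functors and two natural isomorphisms.
2. One can pass through the realization of algebra objects as discrete subfactors [JP3].
3. One can extend the Neshveyev–Yamashita correspondence between Q-systems and proper module categories [NY, Thm. A.1] to morphisms, and combine it with [JP2, Thm. 3.24]. Later 2-categorical versions of such correspondences appear in [Ve, Sh].

Two related results are also known. Connected C\*-Frobenius algebras are automatically standard ([LR, §6]; see also [NY, Thm. 2.9]). Carpi, Gaudio, Giorgetti and Hillier [CGGH] proved that a connected algebra with nondegenerate pairing is isomorphic to a Q-system, and that algebra isomorphisms between normalized irreducible Q-systems are unitary.

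### What is new

We prove Theorem A by three short computations with a single algebra in $\mathcal C$. The inputs are the Yoneda lemma, the basic rules for duals and traces, and the square root of a positive element of a finite-dimensional C\*-algebra.

None of the results above is used. The proof needs no bases, decomposition into simple objects, ambient algebra, traciality theorem or reconstruction from a module category. Only one functor has to be checked, and its inverse comes out explicitly.

The same computations give a strengthening, which is not needed for Theorem A. It extends the statement of [CGGH] on isomorphisms to all morphisms.

**Theorem B.** *Every unital algebra morphism between normalized irreducible Q-systems is an involutive isometry. Consequently, every unital algebra natural transformation between compact connected W\*-algebra objects preserves the $\ast$-structure.*

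Two ideas are borrowed. That the GNS inner product makes an algebra Frobenius is well known for ordinary finite-dimensional C\*-algebras ([Vi], [NY, §2]), and a choice of inner product also underlies route 3. Taking a partial trace of the multiplication of a connected algebra is a device of Fuchs, Runkel and Schweigert [FRS, Cor. 3.10]. Here it yields (5), the formula for the trace of a convolution familiar from irreducible subfactors.

## 2. Definitions

### Duals and traces

The facts in this subsection are standard [LR; NT, §2.2]. Morphism spaces are finite-dimensional. We write composition by juxtaposition, and $1$ or $1_a$ for an identity morphism.

Fix standard duality maps $\mathrm{ev}_a:\bar a\otimes a\to I$ and $\mathrm{coev}_a:I\to a\otimes\bar a$. As in [JP1], we suppress associators, unitors and the canonical unitaries $\bar I\cong I$, $\overline{a\otimes b}\cong\bar b\otimes\bar a$ and $\bar{\bar a}\cong a$. Thus
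$$
\mathrm{ev}_I=1,\qquad 
\mathrm{ev}_{a\otimes b}=\mathrm{ev}_b(1\otimes\mathrm{ev}_a\otimes1),\qquad 
\mathrm{ev}_{\bar a}=\mathrm{coev}_a^* .
$$
The conjugate of $\psi:b\to a$ is determined by $\mathrm{ev}_a(\bar\psi\otimes1)=\mathrm{ev}_b(1\otimes\psi^*)$.

Bending down the left output strand is a bijection
$$
\beta_a:\mathcal C(v,a\otimes w)\to\mathcal C(\bar a\otimes v,w),\qquad 
\beta_a(x)=(\mathrm{ev}_a\otimes1)(1_{\bar a}\otimes x),
$$
with inverse $y\mapsto(1_a\otimes y)(\mathrm{coev}_a\otimes1)$. The rules above and the zig-zag equations give
$$
\begin{aligned}
\beta_a\big((1_a\otimes y)\,x\,z\big)&=y\,\beta_a(x)\,(1_{\bar a}\otimes z), &
\beta_{a\otimes b}(x)&=\beta_b(\beta_a(x)),\\
\beta_b\big((\psi^*\otimes1)\,x\big)&=\beta_a(x)\,(\bar\psi\otimes1), &
\beta_{\bar a}\big(\beta_a(x)^*\big)&=x^* .
\end{aligned}\tag{1}
$$

The trace of $T\in\mathrm{End}(a)$ is
$$
\mathrm{Tr}\,T=\mathrm{ev}_a(1\otimes T)\mathrm{ev}_a^*=\mathrm{coev}_a^*(T\otimes1)\mathrm{coev}_a .
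$$
It is cyclic, positive and faithful, and $\mathrm{Tr}\,\bar T=\overline{\mathrm{Tr}\,T}$. We put $d_a=\mathrm{Tr}\,1_a$ and give $\mathcal C(a,b)$ the inner product $\mathrm{Tr}(f^*g)$. The partial trace of $x:v\otimes a\to w\otimes a$ is
$$
E_a(x)=(1\otimes\mathrm{coev}_a^*)(x\otimes1)(1\otimes\mathrm{coev}_a):v\to w .
$$
It preserves the trace when $v=w$.

### Algebras

Let $(A,m,i)$ be an algebra in $\mathcal C$. It is *connected* if $\dim\mathcal C(I,A)=1$. In that case $\mathcal C(I,A)=\mathbb Ci$ and $\mathcal C(A,I)=\mathbb Ci^*$. Algebra morphisms are always unital.

For $f:a\to A$ and $g:b\to A$, write
$$
f\cdot g=m(f\otimes g),\qquad L_f=f\cdot1_A:a\otimes A\to A .
$$
A *module map* $a\otimes A\to b\otimes A$ is a morphism intertwining the right $A$-actions $1\otimes m$. The module maps $a\otimes A\to A$ are exactly the $L_f$, and
$$
f=L_f(1\otimes i),\qquad L_i=1_A,\qquad L_{f\psi}=L_f(\psi\otimes1),\qquad L_{f\cdot g}=L_f(1\otimes L_g).\tag{2}
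$$
The formulas for $\beta$ and its inverse show that both preserve module maps.

### W\*-algebra objects

The objects of $\mathsf{Vec}(\mathcal C)$ are the linear functors $\mathcal C^{\mathrm{op}}\to\mathsf{Vec}$, and *compact* means representable. By the Yoneda lemma, a compact algebra object is $\mathbf A=\mathcal C(-,A)$ for an algebra $A$, with product $f\cdot g$ and unit $i$. Its algebra natural transformations are the maps $f\mapsto\theta f$ for algebra morphisms $\theta$.

A *$\ast$-structure* is a family of conjugate-linear maps $\mathcal C(a,A)\to\mathcal C(\bar a,A)$, written $f\mapsto f^\sharp$, such that
$$
(f\psi)^\sharp=f^\sharp\bar\psi,\qquad f^{\sharp\sharp}=f,\qquad i^\sharp=i,\qquad (f\cdot g)^\sharp=g^\sharp\cdot f^\sharp .\tag{3}
$$
It is determined by the single morphism
$$
s=(1_A)^\sharp:\bar A\to A,\qquad\text{since}\quad f^\sharp=s\bar f .
$$

Let $\mathcal M_A$ be the category of free modules $a\otimes A$ and module maps. A $\ast$-structure defines a dagger on it. Given a module map $F:a\otimes A\to b\otimes A$, write $\beta_b(F)=L_x$ with $x:\bar b\otimes a\to A$, and define $F^\dagger$ by
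$$
\beta_a(F^\dagger)=L_{x^\sharp}.
$$
Then $\mathbf A$ is a *W\*-algebra object* if $(\mathcal M_A,\dagger)$ is a W\*-category. Since the morphism spaces are finite-dimensional, this is the same as being a C\*-category.

For connected $\mathbf A$, the object $L^2\mathbf A$ is the functor $\mathbf A$ with the inner products defined by
$$
\langle f|g\rangle\, i=(f^\sharp\cdot g)\,\mathrm{ev}_a^*,\qquad f,g:a\to A .
$$

### Q-systems

An algebra is *normalized* if $i^*i=1$. It is *C\*-Frobenius* if
$$
m^*m=(1\otimes m)(m^*\otimes1),\tag{4}
$$
that is, if $m^*$ is a module map. The adjoint of (4) is the other Frobenius relation, $m^*m=(m\otimes1)(1\otimes m^*)$, which says that $m^*$ is a left module map.

Put $r=m^*i$. Then $(r,r)$ solves the conjugate equations, because
$$
(r^*\otimes1)(1\otimes r)=(i^*\otimes1)\,m^*m\,(1\otimes i)=1_A .
$$
A *Q-system* is a C\*-Frobenius algebra for which $mm^*$ is a scalar and this solution is *standard*, meaning that $r^*(T\otimes1)r=r^*(1\otimes T)r$ for all $T\in\mathrm{End}(A)$. It is *irreducible* if it is connected.

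Finally, put
$$
\sigma_A=(r^*\otimes1)(1\otimes\mathrm{coev}_A):A\to\bar A,\qquad\text{so that}\quad r^*=\mathrm{ev}_A(\sigma_A\otimes1).
$$
An algebra morphism $\theta:A\to B$ is *involutive* if $\sigma_B\theta=\bar\theta\sigma_A$.

## 3. Proof of Theorem A

**Lemma 1.** *A normalized connected C\*-Frobenius algebra $A$ satisfies*
$$
\mathrm{Tr}\big(m(S\otimes T)m^*\big)=\mathrm{Tr}(S)\,\mathrm{Tr}(T)\qquad(S,T\in\mathrm{End}(A)).\tag{5}
$$
*It is a Q-system, $mm^*=d_A1_A$, and $\sigma_A$ is unitary.*

*Proof.* The morphism $t=E_A(m(1\otimes T)):A\to I$ satisfies $ti=\mathrm{Tr}\,T$. By connectedness, $t=\mathrm{Tr}(T)\,i^*$. Using (4),
$$
E_A\big(m^*m(S\otimes T)\big)=E_A\big((1\otimes m)(m^*S\otimes T)\big)=(1\otimes t)\,m^*S=\mathrm{Tr}(T)\,S .
$$
Taking the trace gives (5).

The maps $m(T\otimes1)m^*$ and $m(1\otimes T)m^*$ are respectively right and left module endomorphisms of $A$. Each is determined by its composite with $i$, so each is a scalar. By (5), both scalars equal $\mathrm{Tr}\,T$. Hence $mm^*=d_A1_A$ and
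$$
r^*(T\otimes1)r=\mathrm{Tr}\,T=r^*(1\otimes T)r .
$$
So $A$ is a Q-system. The first equality says that $\mathrm{Tr}(\sigma_AT\sigma_A^*)=\mathrm{Tr}\,T$ for all $T$. Thus $\sigma_A$ is an isometry, and it is unitary because $d_{\bar A}=d_A$. ∎

The two sides of Theorem A are linked by one identity:
$$
i^*(f^\sharp\cdot g)=\beta_a(f^*g)\qquad\text{for all } f:a\to A,\ g:b\to A. \tag{$\star$}
$$
For $f=g=1_A$ it reads $r^*(s\otimes1)=\mathrm{ev}_A$, which gives $\sigma_As=1$. So on a normalized irreducible Q-system, the only $\ast$-structure that can satisfy $(\star)$ is
$$
f^\sharp=\sigma_A^{-1}\bar f .\tag{6}
$$

**Lemma 2.** *If $A$ is a normalized irreducible Q-system, then (6) makes $\mathcal C(-,A)$ a compact connected W\*-algebra object $W(A)$ satisfying $(\star)$.*

*Proof.* By (4), $L_f^*=(f^*\otimes1)m^*$ is a module map. We may therefore define $f^\sharp$, conjugate-linearly in $f$, by
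$$
L_{f^\sharp}=\beta_a(L_f^*).
$$
Clearly $i^\sharp=i$. The other axioms in (3) follow from (1) and (2):
$$
\begin{aligned}
L_{(f\psi)^\sharp}&=\beta_b\big((\psi^*\otimes1)L_f^*\big)=L_{f^\sharp}(\bar\psi\otimes1)=L_{f^\sharp\bar\psi},\\
L_{f^{\sharp\sharp}}&=\beta_{\bar a}\big(\beta_a(L_f^*)^*\big)=L_f,\\
L_{(f\cdot g)^\sharp}&=\beta_b\beta_a\big((1\otimes L_g^*)L_f^*\big)=\beta_b(L_g^*L_{f^\sharp})=L_{g^\sharp}(1\otimes L_{f^\sharp})=L_{g^\sharp\cdot f^\sharp}.
\end{aligned}
$$
The induced dagger is the adjoint of $\mathcal C$. Indeed, if $\beta_b(F)=L_x$, then
$$
\beta_a(F^\dagger)=\beta_{\bar b\otimes a}(L_x^*)=\beta_a\beta_{\bar b}\big(\beta_b(F)^*\big)=\beta_a(F^*).
$$
Thus $\mathcal M_A$ is a linear $\ast$-subcategory of $\mathcal C$ with finite-dimensional morphism spaces, hence a W\*-category. Finally,
$$
i^*(f^\sharp\cdot g)=i^*\,\beta_a(L_f^*)\,(1\otimes g)=\beta_a\big((1\otimes i^*)L_f^*\,g\big)=\beta_a(f^*g).
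$$
This is $(\star)$, so $\sharp$ is given by (6). ∎

**Lemma 3.** *For every compact connected W\*-algebra object $\mathbf A$ there are a normalized irreducible Q-system $A'$ and a $\ast$-algebra isomorphism $\mathbf A\cong W(A')$ whose components $L^2\mathbf A(a)\to\mathcal C(a,A')$ are unitary.*

*Proof.* Write $\mathbf A=\mathcal C(-,A)$.

*Positivity.* For nonzero $f:a\to A$, consider the nonzero module map
$$
F=\beta_{\bar a}^{-1}(L_f)=(1\otimes L_f)(\mathrm{ev}_a^*\otimes1):A\to\bar a\otimes A .
$$
By definition $F^\dagger=L_{f^\sharp}$, so (2) gives $F^\dagger F=\langle f|f\rangle1_A$. Since $\mathcal M_A$ is a C\*-category, $\langle f|f\rangle>0$.

*Change of inner product.* Let $\varepsilon:A\to I$ be the unique morphism with $\varepsilon i=1$, and define $h\in\mathrm{End}(A)$ by $\beta_A(h)=\varepsilon L_s$. Since $f^\sharp=s\bar f$,
$$
\varepsilon(f^\sharp\cdot g)=\beta_A(h)(\bar f\otimes g)=\beta_a(f^*hg).\tag{7}
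$$
When $f$ and $g$ have the same source, composing with $\mathrm{ev}_a^*$ gives $\langle f|g\rangle=\mathrm{Tr}(f^*hg)$. Left multiplication by $h$ is therefore positive definite on the Hilbert space $\mathrm{End}(A)$. So $h$ is positive and invertible.

Put $u=h^{1/2}$ and transport all the structure along $u$. That is, let $A'$ be the object $A$ with
$$
m'=u\,m\,(u^{-1}\otimes u^{-1}),\qquad i'=ui,\qquad f^{\sharp'}=u\,(u^{-1}f)^\sharp,\qquad\varepsilon'=\varepsilon u^{-1}.
$$
Then $f\mapsto uf$ is an isomorphism of $\ast$-algebra objects, and it is unitary from $L^2\mathbf A(a)$ to $\mathcal C(a,A')$. For $A'$, equation (7) holds with $h$ replaced by $u^{-1}hu^{-1}=1$.

Drop the primes. Setting $f=i$ and $g=1_A$ in (7) gives $\varepsilon=i^*$. Hence $A$ is normalized and satisfies $(\star)$.

*The Frobenius relation.* Since $m=1_A\cdot1_A$, the last axiom in (3) gives $m^\sharp=s\cdot s$. Apply $(\star)$ first to $(f,g)=(m,1_A)$ and then to $(f,g)=(1_A,L_s)$:
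$$
\beta_A\big(\beta_A(m^*)\big)=i^*\big((s\cdot s)\cdot1_A\big)=i^*\big(s\cdot(s\cdot1_A)\big)=\beta_A(L_s).
$$
As $\beta_A$ is injective, $\beta_A(m^*)=L_s$. Thus $m^*=\beta_A^{-1}(L_s)$ is a module map, which is (4).

By Lemma 1, $A$ is a normalized irreducible Q-system. By $(\star)$, its $\ast$-structure is (6), which is that of $W(A)$. ∎

*Proof of Theorem A.* Let $A$ and $B$ be normalized irreducible Q-systems. By the Yoneda lemma, algebra natural transformations $W(A)\Rightarrow W(B)$ correspond bijectively to algebra morphisms $\theta:A\to B$, via $f\mapsto\theta f$. By (6), such a transformation preserves $\sharp$ exactly when
$$
\theta\,\sigma_A^{-1}\bar f=\sigma_B^{-1}\,\bar\theta\,\bar f\qquad\text{for all } f .
$$
This is equivalent to $\sigma_B\theta=\bar\theta\sigma_A$. Hence $W$ is a fully faithful functor. It is essentially surjective by Lemma 3, so it is an equivalence.

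The isomorphisms of Lemma 3 determine a quasi-inverse. It sends $\mathbf A$ to the Q-system $A'$, which unitarily represents $L^2\mathbf A$. It sends the transformation $f\mapsto\theta f$ to $h_B^{1/2}\theta h_A^{-1/2}$, which represents the induced map $L^2\mathbf A\to L^2\mathbf B$. So the quasi-inverse is the assignment $\mathbf A\mapsto L^2\mathbf A$. ∎

## 4. Proof of Theorem B

Let $\theta:A\to B$ be an algebra morphism between normalized irreducible Q-systems. Write $s_A=\sigma_A^{-1}$ and $s_B=\sigma_B^{-1}$, and put
$$
\eta=s_B\,\bar\theta\,s_A^{-1}:A\to B .
$$
We must show that $\eta=\theta$ and $\theta^*\theta=1_A$. Write $\|x\|_2^2=\mathrm{Tr}(x^*x)$.

The positive morphism $P=\theta\theta^*$ is nonzero because $\theta$ is unital. It satisfies
$$
m_B(P\otimes P)m_B^*=\theta\,m_Am_A^*\,\theta^*=d_AP .
$$
By (5), $(\mathrm{Tr}\,P)^2=d_A\,\mathrm{Tr}\,P$, so $\|\theta\|_2^2=d_A$. Since $s_A$ and $s_B$ are unitary, also $\|\eta\|_2^2=d_A$.

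In each algebra $s\bar s=(1)^{\sharp\sharp}=1$, so $\eta^\sharp=s_B\bar\eta=\theta s_A$. Connectedness and unitality give $i_B^*\theta=i_A^*$. Applying $(\star)$ in $B$ and then in $A$,
$$
\beta_A(\eta^*\theta)=i_B^*\big((\theta s_A)\cdot\theta\big)=i_B^*\,\theta\,(s_A\cdot1_A)=i_A^*(s_A\cdot1_A)=\beta_A(1_A).
$$
Thus $\eta^*\theta=1_A$, and
$$
\|\eta-\theta\|_2^2=d_A+d_A-2d_A=0 .
$$
So $\eta=\theta$ and $\theta^*\theta=1_A$. The statement about W\*-algebra objects follows from Lemma 3 and the description of morphisms in the proof of Theorem A. ∎
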